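\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\kk}{\Bbbk}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\e{\epsilon}
\def\s{\sigma}
\def\l{\lambda}
\def\i{^{-1}}
\def\fo{\mathfrak o}
\def\ba{\mathbf a}
\def\cn{\mathcal N}
\def\cs{\mathcal S}
\def\tW{\tilde W}
\def\tw{\tilde w}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Affine Deligne-Lusztig varieties and nilpotent points]{Affine Deligne-Lusztig varieties and nilpotent points of the wonderful compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of X.~He decides whether $X_w(1)$ is empty, for $w$ with quasi-regular translation part, from the position of a $B \times B$-orbit in the wonderful compactification. We give a short direct proof. It rests on minimizing the displacement of an affine Weyl group element over the closed base alcove. It also replaces quasi-regularity by the condition that no root takes the value $1$ on the translation part, and this condition cannot be dropped.
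\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Put $\kk=\overline{\mathbb F}_q$, $L=\kk((\e))$ and $\fo=\kk[[\e]]$. Let $G$ be a simple adjoint group, split over $\mathbb F_q$, with opposite Borel subgroups $B$ and $B^-$ defined over $\mathbb F_q$. Their preimages in $G(\fo)$ are Iwahori subgroups, written $I'$ and $I$ respectively. Let $\s$ be the Frobenius of $G(L)$ over $\mathbb F_q((\e))$. An element $w$ of the extended affine Weyl group defines the affine Deligne-Lusztig variety
$$X_w(1)=\{gI \in G(L)/I;\ g\i \s(g) \in I \dot w I\}.$$

The wonderful compactification of $G$ is partitioned into $B \times B$-orbits $[J,x,y]$, and also into Lusztig's $G$-stable pieces $Z_{J,w}$. The notation is recalled in section 1. We prove the following.

\begin{thm*}
Let $J \subsetneqq S$, $x \in W^J$ and $y \in W$. Let $\l$ be an element of the coroot lattice with $\langle \l,\a_i\rangle=0$ for $i \in J$ and $\langle \l,\a_i\rangle \ge 2$ for $i \notin J$. Then
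$$X_{x \e^{-\l} y\i}(1) \neq \emptyset \iff [J,x,y] \nsubseteq \bigsqcup_{w \in W^J,\ \supp(w) \neq S} Z_{J,w}.$$
\end{thm*}

The main theorem of He's paper \cite[Theorem 4.1]{H} is the case where $\l$ is quasi-regular, that is, where the bound $2$ is replaced by $(h+1)^{|S|+1}$, with $h$ the Coxeter number.

\subsection{} The proof in \cite{H} develops $K$-stable pieces of $G(L)$ by partial conjugation and matches them with the $G$-stable pieces. An induction on $|J|$ then reduces the problem to a nonemptiness theorem of G\"ortz and He \cite{GH}.

Later G\"ortz, He and Nie \cite{GHN} determined the nonemptiness of all basic affine Deligne-Lusztig varieties in terms of $P$-alcoves, as conjectured by G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR2}. More explicit forms of the criterion are due to Lim \cite{Lim} and Schremmer \cite{Sch}. The proof in \cite{GHN} uses a Hodge-Newton decomposition for emptiness. For nonemptiness it runs the Deligne-Lusztig reduction down to elements of minimal length in their conjugacy class, and then applies the structure theory of such elements from He and Nie \cite{HN}. That theory depends in turn on a gradient flow, on partial conjugation, and on the Geck-Pfeiffer theorem for finite Coxeter groups.

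\subsection{} None of these results is used here. To an affine Weyl group element $w$ we attach a polyhedral cone $C(w)$, and we show that $C(w)=0$ forces nonemptiness. Take a shortest counterexample $w$ and a point $a$ of the closed base alcove, with $|wa-a|$ as small as possible. The vector $wa-a$ turns out to lie in $C(w)$. So $w$ fixes $a$, and Lang's theorem gives a contradiction. Conversely, a nonzero vector of $C(w)$ is an extremal weight, up to sign and scaling, and it prevents every point of the corresponding $B \times B$-orbit from being nilpotent.

Several ideas come from earlier work. The cone $C(w)$ is a linear way of recording the parabolic subgroups $P$ for which $w$ is a $P$-alcove in the sense of \cite{GHKR2}. Proposition \ref{key} is a case of \cite[Theorem A]{GHN}, and Lemma \ref{cone} is a version of the compatibility of $P$-alcoves with reduction proved in \cite[\S 4.4]{GHN}. The displacement function was applied to conjugacy classes in \cite[\S 2]{HN}. Lemma \ref{nil} and its proof are due to He and Thomsen \cite[Proposition 4.4]{HT}. What we add is the extremal argument, which makes the theory of minimal length elements unnecessary, and the direct passage from the cone to the compactification, which makes $K$-stable pieces unnecessary.

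\subsection{} Section 1 lists the standard facts that we assume. Everything else is proved in full. Section 2 contains the nonemptiness argument and section 3 treats nilpotent points. The theorem follows in section 4. In section 5 we make the criterion explicit and show that the bound $2$ is optimal.

\section{Notation and standard facts}

\subsection{} Let $T=B \cap B^-$ and let $U$ be the unipotent radical of $B$. Write $\Phi \supset \Phi^+ \supset \{\a_i\}_{i \in S}$ for the roots, positive roots and simple roots, $U_\a=\{u_\a(c)\}$ for the root subgroups, and $W$ for the Weyl group. For $w \in W$, $\supp(w) \subset S$ indexes the simple reflections in a reduced word for $w$. A subset $J \subset S$ determines $\Phi_J$, $W_J$, the set $W^J$ of shortest representatives of $W/W_J$, and opposite parabolic subgroups $P_J \supset B$ and $P_J^- \supset B^-$ with common Levi subgroup $L_J$.

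Let $X \subset Y$ be the coroot and coweight lattices, and $V=Y \otimes \mathbb R$. Fix a $W$-invariant inner product $(\ ,\ )$ on $V$, rational on $Y$, and use it to view weights as vectors of $V$. Thus $(\a,\l)=\langle \l,\a\rangle$.

An element $w=\e^\mu p$ of $\tW=Y \rtimes W$ acts on $V$ by $a \mapsto \mu+pa$, and we call $p$ its {\it linear part}. We choose $\s$-fixed representatives $\dot w=\e^\mu \dot p$ with $\dot p \in G(\mathbb F_q)$. Let
$$\ba=\{a \in V;\ -1<(\a,a)<0 \text{ for all } \a \in \Phi^+\},$$
and fix a point $o \in \ba$. The affine Weyl group $W_a=X \rtimes W$ is a Coxeter group whose simple reflections are the reflections in the walls of $\ba$. The length $l(w)$ counts the hyperplanes $(\a,\cdot)=k$, $k \in \mathbb Z$, separating $\ba$ from $w\ba$.

\subsection{}\label{facts} It is convenient to work with $I'$, which corresponds to $\ba$. Put
$$\cn=\{w \in W_a;\ g\i\s(g) \in I' \dot w I' \text{ for some } g \in G(L)\}.$$
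The Chevalley involution of $G$ commutes with $\s$, inverts $T$, exchanges $I$ and $I'$, and acts trivially on $W$. Hence, for $\l \in X$ and $x,y \in W$,
\[\tag{$*$} X_{x\e^{-\l}y\i}(1) \neq \emptyset \iff x\e^\l y\i \in \cn.\]

We use the following structure theory of $G(L)$; see \cite{IM} and \cite{Ti}.

(1) Let $w \in W_a$ and let $s$ be a simple reflection. If $sw>w$, then $I'\dot sI' \cdot I'\dot wI'=I'\dot s\dot wI'$. The product $I'\dot wI' \cdot I'\dot sI'$ always contains $I'\dot w\dot sI'$, and it contains $I'\dot wI'$ if $ws<w$.

(2) $G(L)=\bigcup_{u \in \tW} U(L)\dot uI'$.

(3) $\dot wI'\dot w\i \cap U_\a(L)=\{u_\a(c);\ \val(c)>(\a,wo)\}$ for $w \in \tW$ and $\a \in \Phi$.

(4) For $v \in V$, let $N$ be the unipotent group generated by the $U_\a$ with $(\a,v)>0$, and $R$ the parabolic subgroup generated by $T$ and the other $U_\a$. Then $I'=(I' \cap N(L))(I' \cap R(L))$, and the first factor is generated by the groups $I' \cap U_\a(L)$ with $(\a,v)>0$.

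(5) If $w \in W_a$ fixes a point $a \in \bar\ba$, then $w \in \cn$. Indeed, $\dot w$ lies in the $\s$-stable parahoric subgroup $\mathcal P$ attached to $a$, whose pro-unipotent radical $\mathcal P^+$ is contained in $I'$. Lang's theorem for the connected group $\mathcal P/\mathcal P^+$ gives $g \in \mathcal P$ with $g\i\s(g) \in \dot w\mathcal P^+$.

\subsection{}\label{wond} The $G \times G$-orbits of the wonderful compactification (\cite{DP}, \cite{Str}) are the varieties $Z_J=(G \times G) \cdot h_J$ for $J \subset S$. The stabilizer of the base point $h_J$ consists of the pairs $(ul,u'lz)$, where $l \in L_J$, $z$ is central in $L_J$, and $u,u'$ lie in the unipotent radicals of $P_J^-$ and $P_J$ respectively. For $x,w \in W^J$ and $y \in W$, one defines
$$[J,x,y]=(B\dot x,B\dot y) \cdot h_J, \qquad Z_{J,w}=G_\Delta \cdot [J,w,1],$$
where $G_\Delta$ is the diagonal of $G \times G$. The only property of the pieces that we quote is the partition $Z_J=\bigsqcup_{w \in W^J} Z_{J,w}$; see \cite[12.3]{L} and \cite[Proposition 2.6]{H1}.

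\section{A cone and a criterion for nonemptiness}

\subsection{} For $w \in W_a$ with linear part $p$, let $V^p$ be the fixed space of $p$, and set
\begin{align*}
\Phi(w)&=\{\a \in \Phi;\ (\a,o)<k<(\a,wo) \text{ for some } k \in \mathbb Z\},\\
C(w)&=\{v \in V^p;\ (\a,v) \ge 0 \text{ for all } \a \in \Phi(w)\}.
\end{align*}
Thus $\Phi(w)$ consists of the forward normals of the hyperplanes crossed on the way from $\ba$ to $w\ba$. It does not depend on $o$. Concatenating minimal galleries shows that
$$\Phi(ww')=\Phi(w) \cup p\,\Phi(w') \qquad \text{if } l(ww')=l(w)+l(w').$$

\begin{lem}\label{cone}
Let $w \in W_a$ with $C(w)=0$, and let $s$ be a simple reflection with $sw<w$. Then either $C(sws)=0$, or $sws<sw$ and $C(sw)=0$.
\end{lem}

Write $\Phi(s)=\{\a\}$. Let $r$ and $p$ be the linear parts of $s$ and $w$, so that $r$ is the reflection in $\a$. We have $\Phi(w)=\{\a\} \cup r\Phi(sw)$ and
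$$rC(sws)=\{v \in V^p;\ (\beta,v) \ge 0 \text{ for all } \beta \in r\Phi(sws)\}.$$
Note that $(p\a,v)=(\a,v)$ for $v \in V^p$.

If $sws>sw$, then $r\Phi(sws)=r\Phi(sw) \cup \{p\a\}$. Hence $rC(sws)=C(w)=0$.

Suppose that $sws<sw$. Then $r\Phi(sw)=r\Phi(sws) \cup \{-p\a\}$, so
$$\Phi(w)=\{\a,-p\a\} \cup r\Phi(sws).$$
If $\a$ is orthogonal to $V^p$, we again get $rC(sws)=C(w)=0$. If not, let $v \in C(sw)$. Then $pv=rv$. The vector $rv-v=pv-v$ is a multiple of $\a$ and is orthogonal to $V^p$, so it vanishes. Thus $pv=rv=v$ and $(\a,v)=0$. It follows that $v$ is nonnegative on $\{\a\} \cup r\Phi(sw)=\Phi(w)$, whence $v \in C(w)=0$. \qed

\medskip

The next lemma is the easy half of the Deligne-Lusztig reduction (compare \cite[proof of Theorem 1.6]{DL} and \cite{GH}).

\begin{lem}\label{red}
Let $w \in W_a$ and let $s$ be a simple reflection with $sw<w$. If $sws \in \cn$, or if $sws<sw$ and $sw \in \cn$, then $w \in \cn$.
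\end{lem}

In both cases \ref{facts} (1) gives $g \in G(L)$ such that $g\i\s(g)=g_1g_2$ with $g_1 \in I'\dot s\dot wI'$ and $g_2 \in I'\dot sI'$. Then
$$(gg_1)\i\s(gg_1)=g_2\s(g_1) \in I'\dot sI' \cdot I'\dot s\dot wI'=I'\dot wI'. \qed$$

\begin{prop}\label{key}
If $w \in W_a$ and $C(w)=0$, then $w \in \cn$.
\end{prop}

Suppose not, and let $\cs$ be the finite set of counterexamples of smallest length.

(a) If $w \in \cs$ and $s$ is a simple reflection with $sw<w$, then $sws \in \cs$.

We have $l(sws) \le l(w)$, and $sws \notin \cn$ by Lemma \ref{red}. If $C(sws) \neq 0$, then Lemmas \ref{cone} and \ref{red} make $sw$ a shorter counterexample. So $C(sws)=0$, which proves (a).

By compactness there is a pair $(w,a) \in \cs \times \bar\ba$ for which $|wa-a|$ is minimal. Keeping $a$ fixed, choose $w$ among the minimizers so that $|wa-o|$ is smallest. Put $v=wa-a$.

(b) $a+tv \in \bar\ba$ for all small $t>0$.

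Otherwise some wall of $\ba$ passes through $a$ and strictly separates $wa$ from $o$. Let $s$ be the reflection in this wall. Since $wa \in w\bar\ba$, the wall separates $\ba$ from $w\ba$. So $sw<w$, and $sws \in \cs$ by (a). As $sa=a$, the point $(sws)a$ is the mirror image of $wa$. It is as far from $a$ as $wa$ is, and strictly closer to $o$. This contradicts the choice of $w$ and proves (b).

Let $p$ be the linear part of $w$, and take $0<t<1$ as in (b). Then
$$w(a+tv)-(a+tv)=(1-t)v+t\,pv.$$
Since $|pv|=|v|$, this vector is strictly shorter than $v$ unless $pv=v$. By minimality, $pv=v$. Moreover, for $\a \in \Phi(w)$ there is an integer $k$ with $(\a,a) \le k \le (\a,wa)$, so $(\a,v) \ge 0$. Therefore $v \in C(w)=0$. Thus $wa=a$, and $w \in \cn$ by \ref{facts} (5). This is a contradiction. \qed

\section{Nilpotent points}

\subsection{} Let $E$ be a nontrivial irreducible $G$-module. Its lowest weight is $-\omega$, where $\omega \neq 0$ is a dominant element of the root lattice, and every such $\omega$ occurs. All weights of $E$ have the form $-\omega+\sum n_i\a_i$ with $n_i \ge 0$. Let $e_J \in \End(E)$ be the identity on the weight spaces with $n_i=0$ for all $i \notin J$, and zero on the other weight spaces.

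The operator $e_J$ commutes with $L_J$, and the center of $L_J$ acts on its image by scalars. Also $ue_J=e_J=e_Ju'$ for $u,u'$ as in \ref{wond}. So there is a well-defined map
$$Z_J \to \mathbb P(\End(E)), \qquad (g,g') \cdot h_J \mapsto [g\,e_J\,g'^{-1}].$$
We call a point of $Z_J$ {\it nilpotent} if its image is represented by a nilpotent operator for every such $E$.

\begin{lem}\label{nil}
A point of $Z_{J,w}$ is nilpotent if and only if $\supp(w)=S$.
\end{lem}

After conjugation, the point is represented by $b\dot we_J$ with $b \in B$. Let $\hgt$ be the linear form with $\hgt(\a_i)=1$ for all $i \in S$.

If $\supp(w)=S$, then $w\omega \neq \omega$, because the stabilizer of $\omega$ is a proper standard parabolic subgroup of $W$. For a weight $\eta=-\omega+\sum_{j \in J} n_j\a_j$ we get
$$\hgt(w\eta)-\hgt(\eta)=\hgt(\omega-w\omega)+\sum_{j \in J} n_j(\hgt(w\a_j)-1)>0,$$
since $w\a_j \in \Phi^+$ for $j \in J$. So $\dot we_J$ strictly raises heights of weights, while $b$ does not lower them. Hence $b\dot we_J$ is nilpotent.

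If $i \notin \supp(w)$, take for $\omega$ a multiple of the $i$-th fundamental weight, so that $w\omega=\omega$. Each of $b$, $\dot w$ and $e_J$ preserves the sum of the weight spaces other than the lowest one, and is invertible on the quotient line. So $b\dot we_J$ is not nilpotent. \qed

\subsection{}\label{spec} Let $J \subsetneqq S$, and let $\l \in X$ be dominant with $\{i;\ (\a_i,\l)=0\}=J$. Let $x \in W^J$, $y \in W$ and $\tw=x\e^\l y\i$. For $E$ as above put $E_\fo=E \otimes \fo$ and $m=(\omega,\l)$. Then $m>0$, since $\Phi$ is irreducible and $\omega,\l$ are nonzero and dominant.

The element $\e^\l \in T(L)$ multiplies a vector of weight $\eta$ by the scalar $\e^{(\eta,\l)}$. So $\e^m \cdot \e^\l$ preserves $E_\fo$ and reduces to $e_J$ modulo $\e$. Let $g=i_1\dot x\e^\l\dot y\i i_2\i$, where $i_1,i_2 \in I'$ reduce to $b_1,b_2 \in B$. Then, for every $E$,

(1) $\e^m g$ preserves $E_\fo$, and its reduction modulo $\e$ represents the point $(b_1\dot x,b_2\dot y) \cdot h_J$ of $[J,x,y]$.

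Every element of $I'\dot\tw I'$ has this form, and every point of $[J,x,y]$ arises in this way. This is Springer's specialization map (see \cite[1.5]{H}), written in a representation.

\medskip

The following observation goes back to \cite[Section 6]{GHKR1}.

\begin{lem}\label{uni}
If $w \in \cn$, then $I'\dot wI'$ contains a unipotent element.
\end{lem}

Let $g\i\s(g) \in I'\dot wI'$. By \ref{facts} (2), we may multiply $g$ on the right by an element of $I'$ and assume that $g=n\dot u$ with $n \in U(L)$ and $u \in \tW$. Then $g\i\s(g)=\dot u\i n\i\s(n)\dot u$ is unipotent. \qed

\begin{lem}\label{ext}
Let $w=\e^\mu p \in W_a$, and let $v \neq 0$ be an element of $C(w)$ lying in the root lattice. Let $\omega$ be the dominant element of $Wv$, and $E$ the irreducible module of lowest weight $-\omega$. Then there is a nonempty subset $\Omega \subset E_\fo-\e E_\fo$ such that $\e^{(v,\mu)}g\,\Omega \subset \Omega$ for all $g \in I'\dot wI'$.
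\end{lem}

Let $f$ span the weight space of $E$ of weight $-v$, and put $\Omega=\fo^\times I'f$. This set lies in $E_\fo-\e E_\fo$ and is stable under $I'$. So it suffices to treat $g=\dot w$.

Let $N$ and $R$ be as in \ref{facts} (4). If $(\a,v) \le 0$ and $n>0$, then $-v+n\a$ is longer than $\omega$ and so is not a weight. Hence $R$ stabilizes the line $\kk f$, and
$$\Omega=\fo^\times(I' \cap N(L))f.$$

Now let $(\a,v)>0$ and $\beta=p\a$. Since $pv=v$, we have $(\beta,v)>0$, and therefore $-\beta \notin \Phi(w)$. This means that every integer greater than $(\beta,wo)$ is greater than $(\beta,o)$. By \ref{facts} (3),
$$\dot w(I' \cap U_\a(L))\dot w\i=\dot wI'\dot w\i \cap U_\beta(L) \subset I'.$$
So $\dot w(I' \cap N(L))\dot w\i \subset I'$. Finally $\dot wf \in \kk^\times\e^{-(v,\mu)}f$, again because $pv=v$. Thus $\dot w\Omega \subset \fo^\times I'\dot wf=\e^{-(v,\mu)}\Omega$. \qed

\section{Main result}

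\begin{thm}\label{main}
Let $J \subsetneqq S$, $x \in W^J$ and $y \in W$. Let $\l \in X$ with $(\a_i,\l)=0$ for $i \in J$ and $(\a_i,\l) \ge 2$ for $i \notin J$. Put $\tw=x\e^\l y\i$. The following are equivalent:

(1) $X_{x\e^{-\l}y\i}(1) \neq \emptyset$;

(2) $[J,x,y]$ contains a nilpotent point;

(3) $C(\tw)=0$;

(4) $[J,x,y] \nsubseteq \bigsqcup_{w \in W^J,\ \supp(w) \neq S} Z_{J,w}$.
\end{thm}

Conditions (2) and (4) are equivalent by Lemma \ref{nil}, since the pieces partition $Z_J$. By $(*)$, condition (1) says that $\tw \in \cn$. So (3) implies (1) by Proposition \ref{key}.

Assume (1). By Lemma \ref{uni} there is a unipotent $g \in I'\dot\tw I'$. On every $E$ we have $(\e^mg-\e^m)^{\dim E}=0$ with $m>0$. So the reduction of $\e^mg$ is nilpotent, and \ref{spec} (1) gives (2).

It remains to show that (2) fails when $C(\tw) \neq 0$. The cone $C(\tw)$ is defined by rational linear conditions, so it contains a nonzero element $v$ of the root lattice. Take $\omega$, $E$ and $\Omega$ as in Lemma \ref{ext}. Since $\tw=\e^{x\l}xy\i$, the exponent in that lemma is $(v,x\l)$. We claim that

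(a) $(v,x\l)=(\omega,\l)=m$.

Let $\a \in \Phi^+-\Phi_J$. Then $(\a,\l) \ge 2$, and all roots have absolute value less than $1$ at $o$. Hence
\[\tag{b} (x\a,\tw o)=(\a,\l)+(y\a,o)>1>(x\a,o).\]
So $x\a \in \Phi(\tw)$, and $(\a,x\i v) \ge 0$. Choose $u \in W_J$ such that $ux\i v$ is nonnegative on $\Phi^+ \cap \Phi_J$. As $u$ permutes $\Phi^+-\Phi_J$, the vector $ux\i v$ is dominant, so it equals $\omega$. Since $u\l=\l$, (a) follows.

By (a) and Lemma \ref{ext}, for every $g \in I'\dot\tw I'$ the operator $\e^mg$ preserves $\Omega$. Its reduction therefore preserves a nonempty set of nonzero vectors of $E$, and is not nilpotent. By \ref{spec}, no point of $[J,x,y]$ is nilpotent. \qed

\section{Further remarks}

\subsection{} Condition (3) can be read off from $J$, $x$ and $y$. By (b) above, $\Phi(\tw)$ contains $x(\Phi^+-\Phi_J)$, and hence none of the opposite roots. For $\a \in \Phi^+ \cap \Phi_J$ we have $-1<(x\a,o)<0$ and $(x\a,\tw o)=(y\a,o)$. It follows that $\Phi(\tw)=x\Psi$, where
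$$\Psi=\{\a \in \Phi^+;\ \a \notin \Phi_J \text{ or } y\a \notin \Phi^+\}.$$
So, under the hypotheses of Theorem \ref{main}, the variety $X_{x\e^{-\l}y\i}(1)$ is empty exactly when some nonzero $v \in V$ satisfies $xv=yv$ and $(\a,v) \ge 0$ for all $\a \in \Psi$. This is close in form to the criteria of \cite{Lim} and \cite{Sch}.

\subsection{} The lower bound on $(\a_i,\l)$ was used only in (b), and it cannot be lowered to $1$. Let $G=PGL_3$, with $V \subset \mathbb R^3$ the plane of vectors with coordinate sum zero. Take $J=\emptyset$, $y=1$, $x=w_0$ the longest element, and $\l=(2,1,-3) \in X$. Then $(\a_1,\l)=1$ and $(\a_2,\l)=4$. Condition (4) holds, because $[\emptyset,w_0,1] \subset Z_{\emptyset,w_0}$.

Here $\tw=\e^\mu w_0$ with $\mu=(-3,1,2)$. On $\tw\ba$ the roots $\a_1$, $\a_2$ and $\a_1+\a_2$ take values in the intervals $(-4,-3)$, $(-1,0)$ and $(-5,-4)$. So $\Phi(\tw)=\{-\a_1,-\a_1-\a_2\}$. The vector $v=(-1,2,-1)$ lies in $C(\tw)$, and $(v,\mu)=3$. By Lemma \ref{ext}, $\e^{3n}g^n$ preserves $\Omega$ for all $g \in I'\dot\tw I'$ and $n \ge 1$, so $g^n \neq 1$. But unipotent elements have finite order in positive characteristic. By Lemma \ref{uni} and $(*)$, we conclude that $X_{w_0\e^{-\l}}(1)=\emptyset$.

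\end{document}
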